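\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\dist}{\delta}
\newcommand{\len}{\ell}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Offer}{\textnormal{\textsc{Offer}}}
\newcommand{\Pivot}{\textnormal{\textsc{Pivot}}}

\title{Approximate Pivots for Incremental\\All-Pairs Shortest Paths in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Karczmarz and Łącki [ESA'19]: a $(1+\eps)$-approximate distance matrix of a digraph with weights in $[1,W]$ can be maintained explicitly and deterministically, under edge insertions and weight decreases, in $\Ot(mn^{4/3}\log W/\eps)$ total time.

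Our algorithm has a single matrix of estimates and calls no subroutine other than Dijkstra's algorithm. We show that one step of the Floyd--Warshall algorithm can be performed approximately in $\Ot(n^{4/3})$ time, apart from work that is charged to decreasing distances. A binary counter then decides which steps to perform.
\end{abstract}

\section{Introduction}

A \emph{pivot} at a vertex $x$, the basic step of the Floyd--Warshall algorithm, replaces every entry $D(u,v)$ of a matrix with $\min(D(u,v),\,D(u,x)+D(x,v))$. Pivots solve the incremental all-pairs shortest paths problem (APSP) in $O(n^2)$ time per update: record the weight of the new edge and pivot at both of its endpoints. If $(1+\eps)$-approximate distances suffice, each entry needs to change only $O(\log(nW)/\eps)$ times, so one may hope to be faster. There are two obstacles. First, the entries worth changing have to be found without reading the whole matrix. Second, an approximate pivot works with the output of earlier pivots, so the errors compound.

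Karczmarz and Łącki~\cite{KL19} obtained the first deterministic algorithm whose amortized update time is subquadratic at every density. They took a different route, based on maintaining a small set of \emph{hubs} that hits nearly shortest paths with many edges. In this paper we reprove their result by removing the two obstacles directly.

\subsection{Our Contribution}

We give a deterministic algorithm that explicitly maintains $(1+\eps)$-approximate distances between all pairs of vertices, under $\Delta$ edge insertions and weight decreases, in total time
\[
O\bigl(mn^{4/3}\log^{10/3}n\,\log(2W)/\eps+\Delta\bigr).
\]
This implies both bounds proved for this problem in~\cite{KL19}: $O(mn^{4/3}\log^4n\log(nW)/\eps+\Delta)$ for weighted graphs, and $O(mn^{4/3}\log^{10/3}n/\eps)$ for unweighted ones. The overview below ignores logarithmic factors and treats $\eps$ as a constant.

\paragraph{Cheap pivots.}
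Whenever an estimate improves, we try to extend it by one edge at either end, but we ignore improvements by a factor smaller than $1+1/h$. This costs $\Ot(mnh)$ time in total, and a good estimate spreads over $h$ edges in both directions before it deteriorates. To pivot at $x$, it is therefore enough to take every $h$-th level of the shortest path trees into and out of $x$, and to process the $O(n^2/h^2)$ pairs of selected vertices.

We cannot afford fresh trees for each pivot, so we use old ones. A vertex for which the old tree is much worse than the current estimate is simply selected too. If there are more than $n/h$ such vertices, we recompute the trees. In that case many distances to or from $x$ have dropped, which can happen only $\Ot(h)$ times for each $x$.

\paragraph{Scheduling the pivots.}
A batch of updates cuts a shortest path into pieces that are already well approximated. One round of pivots at the tails of the updated edges halves the number of pieces, so $O(\log n)$ rounds absorb the batch. We form the batches using a binary counter. This takes $O(\log^2 n)$ pivots per update, and an estimate accumulates the error of only $O(\log^2 n)$ pivots. The total time is $\Ot(mnh+mn^2/h^2)$, which is $\Ot(mn^{4/3})$ for $h=n^{1/3}$.

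\paragraph{Comparison with the original proof.}
The proof in~\cite{KL19} combines Bernstein's bounded-hop data structure~\cite{Ber16} (extended to maintain trees), King's blocker sets~\cite{King99}, a theorem turning blocker sets of approximate trees into approximate hubs, a separate APSP data structure for dense graphs, and two layers of shortcut graphs. We need none of these, and weighted graphs require no additional argument. The Las Vegas algorithms of~\cite{KL19} are a separate result, which we do not consider.

\subsection{Related Work}

Bernstein~\cite{Ber16} achieved $\Ot(mn\log W/\eps)$ total time with a randomized algorithm that assumes an oblivious adversary. The following deterministic algorithms appeared after~\cite{KL19}.
\begin{itemize}
\item Karczmarz and Łącki~\cite{KL20} gave a simple label-correcting algorithm with $O(n^3\log n\log(nW)/\eps)$ total time. It is near-optimal for dense graphs, but does not benefit from sparsity.
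\item Górkiewicz and Karczmarz~\cite{GK25} obtained $\Ot(m^{3/2}n^{3/4})$ total time for fixed $\eps$ and polynomial weights, an improvement when $m$ is below $n^{7/6}$. They combine~\cite{KL20} with a new single-source data structure.
\item Liu~\cite{Liu25} gave an almost-linear time incremental single-source algorithm, and Cui, Li, Miao and Wang~\cite{CLMW26} improved its dependence on $\eps$. Running the latter from each source takes $m^{1+o(1)}n\log W/\eps$ time. This is faster than our algorithm, but it relies on an interior point method and on the dynamic minimum-ratio cycle data structure of~\cite{CKLMP24}.
\end{itemize}

Several of our ingredients are borrowed. Relaxing edges only when the gain is large enough is the technique of~\cite{KL20}. Searching the product of an in-tree and an out-tree after an insertion goes back to Ausiello et al.~\cite{AIMN91}, and selecting every $h$-th level of a tree is folklore. Paying for recomputation with decreasing distances is common, see e.g.~\cite{CZ21,Liu25}. The binary counter is that of Bentley and Saxe~\cite{BS80}. It was used to limit the error in incremental shortest paths by Kyng, Meierhans and Probst Gutenberg~\cite{KMP22}. Closest to our schedule is the algorithm of Karczmarz, Mukherjee and Sankowski~\cite[Section~9]{KMS22}, which absorbs batches of insertions into an approximate distance matrix using fast matrix multiplication. The part we believe to be new is the cheap pivot based on outdated trees (Lemmas~\ref{lem:pivot} and~\ref{lem:pivot-time}).

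\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains the notation and a routine simplification of the input. Section~\ref{sec:algorithm} contains the algorithm and its analysis.

\section{Preliminaries}\label{sec:prelim}

The input is a digraph $G=(V,E)$ on a fixed set of $n\geq 2$ vertices, with real weights $w(xy)\in[1,W]$, where $W$ is known. An \emph{update} inserts an edge or decreases the weight of an edge. We write $\Delta$ for the number of updates and $m$ for the final number of edges. We assume that $0<\eps<1$ and $n=O(m)$.\footnote{The latter holds if no vertex stays isolated until the end. It is also used in the analysis of~\cite{KL19}.} Arithmetic operations on weights take constant time.

A path $P=u\to v$ has $|P|\geq 0$ edges, and its length $\len(P)$ is their total weight. The distance from $u$ to $v$ is $\dist(u,v)$. Lengths and distances refer to the current graph, so they never increase. A number is an \emph{$\alpha$-approximate} estimate of $\dist(u,v)$ if it lies between $\dist(u,v)$ and $\alpha\dist(u,v)$.

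We first get rid of infinite distances and of tiny weight decreases. Similar reductions are used in~\cite{GK25,KL19}.

\begin{lemma}\label{lem:reduction}
At an additional cost of $O(mn+\Delta)$ time, maintaining $(1+\eps)$-approximate estimates in $G$ reduces to maintaining $e^{\eps/4}$-approximate estimates in a graph on $V$ that is strongly connected from the start, has $O(m)$ edges with weights in $[1,2nW]$, and undergoes $U=O(m\log(2W)/\eps)$ updates.
\end{lemma}
\begin{proof}
Let $M=2nW$. Obtain $G'$ from the initial graph by adding the missing edges of some directed cycle through all vertices, each with weight $M$. An update that gives $xy$ the weight $c$ is copied to $G'$ only if $xy$ is new to $G$ or $(1+\eps/4)c<w_{G'}(xy)$. With an $n\times n$ table of weights, this test takes constant time. At most $1+\log_{1+\eps/4}W$ updates are copied for each edge.

Every edge of $G$ satisfies $w_G\leq w_{G'}\leq e^{\eps/4}w_G$, and the remaining edges of $G'$ have weight $M$. If $\dist_G(u,v)$ is finite, then it is less than $nW$, and so $\dist_G(u,v)\leq\dist_{G'}(u,v)\leq e^{\eps/4}\dist_G(u,v)$. Since $e^{\eps/2}\leq 1+\eps<2$, the estimate for $G'$ is then $(1+\eps)$-approximate for $G$ and smaller than $M$. If $\dist_G(u,v)=\infty$, the estimate is at least $M$. We thus output a copy of the matrix in which entries of value at least $M$ are replaced with $\infty$.
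\end{proof}

From now on $G$ denotes the graph given by Lemma~\ref{lem:reduction}. In particular, $1\leq\dist(u,v)\leq 2n^2W$ for all $u\neq v$.

\section{Deterministic Incremental Algorithm}\label{sec:algorithm}

Let $h=O(\sqrt n)$ be a positive integer, to be chosen at the end. Put
\[
L=\lceil\log_2 n\rceil,\qquad
\lambda=1+\frac{\eps}{48hL^2},\qquad
K=\lceil\log_\lambda(2n^2W)\rceil=O\bigl(hL^2\log(nW)/\eps\bigr).
\]

\subsection{The Data Structure Components}

\paragraph{The estimates.}
We keep a matrix $D$, initially equal to the exact distance matrix. Occasionally we \emph{reset} $D$ to the exact distances by running Dijkstra's algorithm from every vertex. All other changes to $D$ are made by the following procedure, which is called only with $c\geq\dist(u,v)$.

\begin{quote}
$\Offer(u,v,c)$: if $\lambda c\geq D(u,v)$, do nothing. Otherwise:
\begin{enumerate}
\item Set $D(u,v):=c$.
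\item For every edge $vz$, call $\Offer(u,z,\,c+w(vz))$.
\item For every edge $zu$, call $\Offer(z,v,\,w(zu)+c)$.
\end{enumerate}
\end{quote}
Right after an edge $xy$ is updated, we \emph{relax} it: for every $z\in V$ we call
\[
\Offer(z,y,\,D(z,x)+w(xy))\qquad\text{and}\qquad\Offer(x,z,\,w(xy)+D(y,z)).
\]
By the triangle inequality, none of these calls offers a value below the corresponding distance. Hence $D\geq\dist$ at all times, the entries of $D$ never increase, and the diagonal stays zero. Moreover, once $\Offer(u,v,c)$ has been called, we have $D(u,v)\leq\lambda c$ forever.

\begin{lemma}\label{lem:spread}
Whenever no offer or relaxation is pending, all paths $P=u\to p$ and $Q=q\to v$ satisfy
\[
D(u,v)\leq\lambda^{|P|+|Q|}\bigl(\len(P)+D(p,q)+\len(Q)\bigr).
\]
The total number of recursive calls to $\Offer$ is $O(mnK)$.
\end{lemma}
\begin{proof}
Consider the inequality $D(u,z)\leq\lambda(D(u,v)+w(vz))$ for a vertex $u$ and an edge $vz$. It holds when $D$ is exact, and its left-hand side never increases. Whenever an offer lowers $D(u,v)$, or $vz$ is updated, the value $D(u,v)+w(vz)$ is offered to the pair $(u,z)$, which restores the inequality. Symmetrically, $D(z,v)\leq\lambda(w(zu)+D(u,v))$ holds for every vertex $v$ and edge $zu$. Applying these inequalities to the edges of $Q$ and $P$, one at a time, proves the first claim.

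An off-diagonal entry $D(u,v)$ stays in $[1,2n^2W]$, so offers lower it at most $K$ times. Each time, $\mathrm{outdeg}(v)+\mathrm{indeg}(u)$ calls are made. The sum of these degrees over all pairs is $O(mn)$.
\end{proof}

\paragraph{Snapshots.}
To take a \emph{snapshot} of a vertex $x$, we run Dijkstra's algorithm from $x$ in $G$ and in the reverse of $G$, in $O(m\log n)$ time. We store the distances
\[
a_x(u):=\dist(u,x),\qquad b_x(v):=\dist(x,v)\qquad(u,v\in V)
\]
and two sets $A_x,B_x\subseteq V$, defined as follows. Group the vertices by their depth modulo $h$ in the shortest path tree out of $x$. Let $B_x$ consist of $x$ and the smallest of the $h$ groups, so that $|B_x|\leq n/h+1$. Walking up the tree from any vertex, we meet $B_x$ after fewer than $h$ edges. Therefore:
\begin{equation}\label{eq:cover}
\text{for each $v\in V$ there are $q\in B_x$ and $Q=q\to v$ with $|Q|<h$ and $b_x(q)+\len(Q)\leq b_x(v)$.}
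\end{equation}
Later updates cannot destroy $Q$ or make it longer, so~\eqref{eq:cover} remains true however old the snapshot is. The set $A_x$ is obtained in the same way from the tree into $x$ and has the symmetric property.

We take a snapshot of every vertex at the start, and keep only the latest snapshot of each vertex.

\paragraph{Pivots.}
The next procedure uses a snapshot to simulate a step of the Floyd--Warshall algorithm.

\begin{quote}
$\Pivot(x)$:
\begin{enumerate}
\item Let $A':=\{u:\lambda^hD(u,x)<a_x(u)\}$ and $B':=\{v:\lambda^hD(x,v)<b_x(v)\}$.
\item If $|A'|+|B'|>n/h$, take a new snapshot of $x$ and set $A':=\emptyset$, $B':=\emptyset$.
\item For all $p\in V$ let $\alpha(p):=\min(a_x(p),D(p,x))$ and $\beta(p):=\min(b_x(p),D(x,p))$.
\item For all $p\in A_x\cup A'$ and $q\in B_x\cup B'$, call $\Offer(p,q,\,\alpha(p)+\beta(q))$.
\end{enumerate}
\end{quote}
These offers are allowed, because $\alpha(p)+\beta(q)\geq\dist(p,x)+\dist(x,q)\geq\dist(p,q)$.

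\begin{lemma}\label{lem:pivot}
Let $D_0$ be the matrix just before a call $\Pivot(x)$. After the call, for all $u,v\in V$,
\[
D(u,v)\leq\lambda^{3h}\bigl(D_0(u,x)+D_0(x,v)\bigr).
\]
\end{lemma}
\begin{proof}
We claim that there are $q\in B_x\cup B'$ and a path $Q=q\to v$ with $|Q|<h$ and
\[
\beta(q)+\len(Q)\leq\lambda^hD_0(x,v).
\]
If $v\in B'$, take $q=v$ and the empty path. If $v\notin B'$, then $b_x(v)\leq\lambda^hD_0(x,v)$: for an old snapshot this is the definition of $B'$, and for a new one we have $b_x(v)=\dist(x,v)\leq D_0(x,v)$. The claim then follows from~\eqref{eq:cover}.

Symmetrically, there are $p\in A_x\cup A'$ and $P=u\to p$ with $|P|<h$ and $\len(P)+\alpha(p)\leq\lambda^hD_0(u,x)$. Step~4 ensures that $D(p,q)\leq\lambda(\alpha(p)+\beta(q))$. By Lemma~\ref{lem:spread},
\[
D(u,v)\leq\lambda^{2h}\bigl(\len(P)+\alpha(p)+\beta(q)+\len(Q)\bigr)\leq\lambda^{3h}\bigl(D_0(u,x)+D_0(x,v)\bigr).\qedhere
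\]
\end{proof}

\begin{lemma}\label{lem:pivot-time}
Apart from snapshots and recursive calls to $\Offer$, a pivot takes $O(n^2/h^2)$ time. The total number of snapshots is $O(nK)$.
\end{lemma}
\begin{proof}
Steps 1 and 3 take $O(n)=O(n^2/h^2)$ time, and both sets in step~4 have $O(n/h)$ elements.

Fix $x$ and consider the product $\prod_{v\neq x}a_x(v)\,b_x(v)$, which always lies in $[1,\lambda^{2nK}]$. A new snapshot of $x$ increases none of its factors. For $v\in B'$, it replaces $b_x(v)$ with $\dist(x,v)\leq D(x,v)<\lambda^{-h}b_x(v)$, and similarly for $A'$. So each snapshot taken in step~2 divides the product by more than $(\lambda^h)^{n/h}=\lambda^n$. This can happen at most $2K$ times.
\end{proof}

\subsection{Handling Updates}

We keep a counter $t$, initially $0$. An update of an edge $xy$ is handled as follows.
\begin{quote}
\begin{enumerate}
\item Apply the update to $G$ and relax $xy$. Increment $t$ and set $x_t:=x$.
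\item If $t=n^2$, reset $D$ and set $t:=0$.
\item Otherwise, let $k$ be the largest power of two dividing $t$. Perform $L$ \emph{rounds}, each consisting of the calls $\Pivot(x_{t-k+1}),\ldots,\Pivot(x_t)$.
\end{enumerate}
\end{quote}
We call the period between consecutive resets a \emph{phase}. Within a phase, \emph{time $t$} is the moment when its $t$-th update has been fully handled, and time $0$ is its beginning. Let $s(t)$ be the number of ones in the binary expansion of $t$.

\begin{lemma}\label{lem:error}
At time $t$ we have $D(u,v)\leq\lambda^{6hL\cdot s(t)}\,\dist(u,v)$ for all $u,v\in V$.
\end{lemma}
\begin{proof}
We use induction on $t$. At time $0$ the matrix is exact. Let $t>0$ and let $k$ be as in step~3. As $s(t-k)=s(t)-1$, at time $t-k$ the estimates were $\rho$-approximate for $\rho=\lambda^{6hL(s(t)-1)}$. Let $X=\{x_{t-k+1},\ldots,x_t\}$. Every edge whose tail is outside $X$ was present at time $t-k$ with its current weight.

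Take a shortest $u\to v$ path, where $u\neq v$, and cut it at all its internal vertices that belong to $X$. This produces fewer than $n\leq 2^L$ \emph{pieces}. We show by induction on $i$ that after $i$ rounds, each path $R=y\to z$ made of at most $2^i$ consecutive pieces satisfies
\begin{equation}\label{eq:rounds}
D(y,z)\leq\lambda^{3hi+1}\rho\,\len(R).
\end{equation}

Suppose $R$ is a single piece, which covers the case $i=0$. It consists of an edge $yy'$ followed by a possibly empty path $R'$ whose edges have tails outside $X$. Hence $D(y',z)\leq\rho\,\len(R')$ has held since time $t-k$. By Lemma~\ref{lem:spread}, already before the first round we have $D(y,z)\leq\lambda(w(yy')+\rho\,\len(R'))\leq\lambda\rho\,\len(R)$.

Otherwise, some $x\in X$ splits $R$ into two paths made of at most $2^{i-1}$ pieces each. Both satisfy~\eqref{eq:rounds} for $i-1$ when round $i$ calls $\Pivot(x)$, so Lemma~\ref{lem:pivot} gives~\eqref{eq:rounds} for $R$.

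For $i=L$ we obtain $D(u,v)\leq\lambda^{3hL+1}\rho\,\dist(u,v)\leq\lambda^{6hL}\rho\,\dist(u,v)$, as required.
\end{proof}

\begin{theorem}\label{thm:main}
For a digraph with weights in $[1,W]$ that undergoes $\Delta$ edge insertions and weight decreases, a matrix of $(1+\eps)$-approximate estimates of all distances can be maintained explicitly and deterministically in total time
\[
O\bigl(mn^{4/3}\log^{10/3}n\,\log(2W)/\eps+\Delta\bigr).
\]
\end{theorem}
\begin{proof}
We run the above algorithm on the graph of Lemma~\ref{lem:reduction}. Between updates we have $t<n^2\leq 2^{2L}$, and so $s(t)\leq 2L$. By Lemma~\ref{lem:error}, the approximation factor is at most $\lambda^{12hL^2}\leq e^{\eps/4}$, as Lemma~\ref{lem:reduction} requires.

In a phase with $T$ updates, a given $k$ is used in step~3 at most $T/k$ times, each time for $kL$ pivots. There are at most $2L$ possible values of $k$. Hence there are at most $2L^2U$ pivots overall. The running time now has three parts.
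\begin{itemize}
\item The $U$ relaxations and the pivots take $O(UL^2n^2/h^2)$ time, not counting snapshots and recursive offers (Lemma~\ref{lem:pivot-time}).
\item Recursive offers and snapshots take $O(mnKL)$ time (Lemmas~\ref{lem:spread} and~\ref{lem:pivot-time}).
\item The matrix is computed exactly at most $1+U/n^2=O(\log(2W)/\eps)=O(K)$ times, which also takes $O(mnKL)$ time.
\end{itemize}
Since $U=O(m\log(2W)/\eps)$ and $K=O(hL^3\log(2W)/\eps)$, the sum is
\[
O\left(mn\left(\frac{nL^2}{h^2}+hL^4\right)\frac{\log(2W)}{\eps}\right).
\]
For $h=\lceil(n/L^2)^{1/3}\rceil$, both terms in the inner parentheses are $O(n^{1/3}L^{10/3})$. Adding the $O(mn+\Delta)$ cost of Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\end{document}
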